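\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Local extrema for hypercube sections by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cut the hypercube $[0,1]^d$, where $d\geq4$, by a hyperplane at distance $t$ from its center. Lionel Pournin proved that the diagonals are strict local maxima for the volume of the section, both when $t$ is small and when $t$ is within about $\sqrt{d}/\log d$ of the circumradius. Short proofs of these results are given. The first follows from Rolle's theorem and the second, in a larger range, from the position of the centroid of a diagonal section. The argument also shows that, as $t$ grows, the diagonals switch exactly twice between local maximality and local minimality.
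\end{abstract}
\maketitle

\section{Introduction}

Fix a number $t$ in $[0,\sqrt{d}/2[$ and let $H$ be a hyperplane of $\mathbb{R}^d$ at distance $t$ from the center of $[0,1]^d$. The $(d-1)$-dimensional volume $V$ of $H\cap[0,1]^d$ is then a function of the unit normal of $H$. When $t=0$, Keith Ball \cite{Ball} showed that $V$ is largest at the sub-diagonals of order $2$. Here, a \emph{sub-diagonal of order $n$} is a unit vector with $n$ coordinates equal to $\pm1/\sqrt{n}$, and those of order $d$ are the \emph{diagonals}. Vitali Milman asked whether the extrema of $V$ still occur at such vectors when $t$ is positive (see \cite{KK}). Near the vertices of the hypercube, the diagonals are known to be global \cite{MSZZ} and local \cite{Konig} maxima.

The local problem was studied by Lionel Pournin \cite{Pournin}. The purpose of this article is to give simpler proofs of his theorems on the diagonals. The first of them, from \cite[Theorem 1.1]{Pournin}, is about nearly central sections.

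\begin{thm}\label{near}
For every $d\geq4$, there is an $\varepsilon>0$ such that the diagonals are strict local maxima of $V$ whenever $0\leq t<\varepsilon$.
\end{thm}

In \cite{Pournin}, this is obtained by comparing the consecutive arches of an oscillatory integral, with the help of two power series inequalities and a numerical estimate. Gergely Ambrus and Barnab\'as G\'argy\'an \cite{AG1} found a simpler proof for $t=0$. It rests on a sharp two-parameter bound for ratios of Laplace--P\'olya integrals, which they establish by induction. The proof below requires no estimate for the sign of the Hessian: that sign is found by counting zeros.

\begin{thm}\label{far}
The diagonals are strict local maxima of $V$ whenever $d\geq4$ and
$$
\frac{\sqrt{d}}{2}-\frac{1}{\sqrt{d}}\cdot\frac{d-1}{4}<t<\frac{\sqrt{d}}{2}.
$$
\end{thm}

This contains \cite[Theorem 1.2]{Pournin}, where $(d-1)/4$ is replaced by its minimum with $d^{1/(d-3)}/(d^{1/(d-3)}-1)$, a number asymptotic to $d/\log d$. That restriction comes from the analysis of two alternating binomial sums. No such analysis is needed here, and the length of the range becomes asymptotic to $\sqrt{d}/4$.

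The original statement of Theorem \ref{near} also claims local maximality at the sub-diagonals of order $n$ when $4\leq n<d$. That clause is false. It was disproved by Ambrus and G\'argy\'an \cite{AG2}, who report that it has been addressed in a corrigendum. The correct statement, known from \cite{AG2,Deep}, is also recovered by counting zeros.

\begin{thm}\label{sub}
If $4\leq n<d$, there is an $\varepsilon>0$ such that no sub-diagonal of order $n$ is a local extremum of $V$, even a weak one, when $0\leq t<\varepsilon$.
\end{thm}

The method applies to every value of $t$. In particular, it gives a brief derivation of the criterion of \cite[Theorem 1.4]{Pournin}, stated in terms of
$$
p_{i,d}(z)=\frac{i(d-i)}{d-1}-\left(\frac{d}{2}-i\right)\frac{z-i}{d-2}+\frac{2d(z-i)^2}{(d-1)(d-2)}.
$$

\begin{thm}\label{criterion}
Let $d\geq4$ and $z=d/2-t\sqrt{d}$. The diagonals are strict local maxima of $V$ when the sum
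\begin{equation}\label{sum}
\sum_{i=0}^{\lfloor z\rfloor}(-1)^i\binom{d}{i}(z-i)^{d-3}p_{i,d}(z)
\end{equation}
is negative, and strict local minima when it is positive.
\end{thm}

The last result is a by-product of the proof of Theorem \ref{near}.

\begin{thm}\label{all}
For every $d\geq4$, there are numbers $\tau_d^-$ and $\tau_d^+$ satisfying
$$
0<\tau_d^-<\tau_d^+<\min\{\sqrt{5}/2,\sqrt{d}/2\}
$$
such that the diagonals are strict local maxima of $V$ when $t<\tau_d^-$ or $t>\tau_d^+$, and strict local minima when $\tau_d^-<t<\tau_d^+$.
\end{thm}

The existence of these two thresholds is proven in \cite{Pournin} for $d\leq7$, checked there by computer for $d\leq300$, and predicted for all $d$. Asymptotic results for large $d$ and $t\leq\sqrt{(\log d)/6}$, and computer-assisted results in two ranges of small $t$, are given in \cite{Deep}. The full statement appears to be new.

In Section \ref{sec2}, the Hessian of $V$ at a diagonal is reduced to a function $q_d$ of one variable, and Theorem \ref{criterion} is deduced. Theorems \ref{near} and \ref{far} are proven, independently of each other, in Sections \ref{sec3} and \ref{sec4}. The remaining two sections are complements: Section \ref{sec5} treats Theorem \ref{sub} and Section \ref{sec6} treats Theorem \ref{all}. No result from \cite{AG1,AG2,Pournin,Deep} is used.

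\section{Second derivatives of section volumes}\label{sec2}

Let $U_1,U_2,\ldots$ be independent random variables, uniform on $[-1/2,1/2]$, and denote their characteristic function by
$$
\varphi(u)=\frac{\sin(u/2)}{u/2}.
$$
For a unit vector $a$, the volume $V(a)$ is the density of $a_1U_1+\cdots+a_dU_d$ at $t$. If $a$ has at least two non-zero coordinates, Fourier inversion gives the classical formula \cite{Ball,Polya}
\begin{equation}\label{polya}
V(a)=\frac{1}{2\pi}\int_{-\infty}^{+\infty}\cos(tu)\prod_{i=1}^d\varphi(a_iu)\,du.
\end{equation}
The functions $\varphi$, $\varphi'$, and $\varphi''$ are all $O(1/(1+|u|))$. Hence, near a vector with at least four non-zero coordinates, the integrand and its derivatives of order at most $2$ with respect to $a$ are uniformly $O(1/(1+|u|)^2)$. Near such a vector, $V$ is therefore of class $C^2$ and (\ref{polya}) can be differentiated twice under the integral.

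Denote by $B_m$ the density of $U_1+\cdots+U_m$, whose Fourier transform is $\varphi^m$, and write $y_+=\max\{y,0\}$. For any continuous function $f$,
\begin{equation}\label{delta}
(f*B_1)'=\Delta f,\quad\mbox{where}\quad\Delta f(x)=f(x+\tfrac12)-f(x-\tfrac12).
\end{equation}
When $m\geq2$, the function $B_m$ is continuous, even, and positive exactly on $]-m/2,m/2[$. It is non-increasing on $[0,+\infty[$, by induction from (\ref{delta}) and $B_2(x)=(1-|x|)_+$. For $d\geq4$, consider the continuous even function
\begin{equation}\label{q}
q_d(x)=\int_{-1}^1\left(\frac32-2|y|\right)B_{d-2}(x-y)\,dy-B_{d-2}(x).
\end{equation}

\begin{lem}\label{hessian}
Let $d\geq4$ and $x=t\sqrt{d}$. The diagonals are strict local maxima of $V$ if $q_d(x)<0$ and strict local minima if $q_d(x)>0$.
\end{lem}
\begin{proof}
By symmetry, it suffices to treat $e=(1,\ldots,1)/\sqrt{d}$. The function $h\mapsto V((e+h)/\|e+h\|)$ is invariant under permutations of the coordinates. Its second order Taylor polynomial at $0$ is thus a linear combination of $1$, $\sum h_i$, $(\sum h_i)^2$, and $\|h\|^2$. Restricting to $\sum h_i=0$ shows that, on the unit sphere,
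$$
V(a)=V(e)+c\|a-e\|^2+o(\|a-e\|^2)
$$
for some number $c$. The sign of $c$ can therefore be read along the single curve
$$
a(s)=\bigl(\sqrt{1+s},\sqrt{1-s},1,\ldots,1\bigr)/\sqrt{d}.
$$
After rescaling $u$ in (\ref{polya}),
$$
V(a(s))=\frac{\sqrt{d}}{2\pi}\int_{-\infty}^{+\infty}\varphi\bigl(u\sqrt{1+s}\bigr)\varphi\bigl(u\sqrt{1-s}\bigr)\varphi(u)^{d-2}\cos(xu)\,du.
$$
Differentiating $\log|\varphi|$ once and twice gives
\begin{equation}\label{phi}
u\varphi\varphi'=\frac{\sin u}{u}-\varphi^2\quad\mbox{and}\quad u^2\bigl(\varphi\varphi''-(\varphi')^2\bigr)=\varphi^2-1.
\end{equation}
Hence the second derivative of $\varphi(u\sqrt{1+s})\varphi(u\sqrt{1-s})$ at $s=0$ is
$$
\frac12\Bigl[u^2\bigl(\varphi\varphi''-(\varphi')^2\bigr)-u\varphi\varphi'\Bigr]=\frac12\left[2\varphi^2-\frac{\sin u}{u}-1\right].
$$
Now $\varphi^2$ and $(\sin u)/u$ are the Fourier transforms of the densities $1-|y|$ and $1/2$ on $[-1,1]$. The last bracket, multiplied by $\varphi^{d-2}$, is therefore the Fourier transform of $q_d$. By inversion, the second derivative of $V(a(s))$ at $s=0$ is $\sqrt{d}\,q_d(x)/2$, so $c$ has the sign of $q_d(x)$.
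\end{proof}

Up to scaling, the same Fourier integral appears in \cite[Lemma 3.2]{Pournin}. The simplification comes from studying it in the form (\ref{q}). The sum (\ref{sum}) is a third form of this quantity, which will not be needed after the following proof.

\begin{proof}[Proof of Theorem \ref{criterion}]
Since $3/2-2|y|=2B_2(y)-1/2$ on $[-1,1]$,
$$
q_d(x)=2B_d(x)-\tfrac12B_{d-1}(x-\tfrac12)-\tfrac12B_{d-1}(x+\tfrac12)-B_{d-2}(x).
$$
Put $x=d/2-z$ and expand each term by the classical Irwin--Hall formula
$$
B_m\Bigl(\frac{m}{2}-z\Bigr)=\sum_{i=0}^m(-1)^i\binom{m}{i}\frac{(z-i)_+^{m-1}}{(m-1)!},
$$
used at $z$ for the first two terms and at $z-1$ for the last two. As
$$
\binom{d-1}{i}-\binom{d-1}{i-1}=\binom{d}{i}\frac{d-2i}{d}\quad\mbox{and}\quad\binom{d-2}{i-1}=\binom{d}{i}\frac{i(d-i)}{d(d-1)},
$$
the sum (\ref{sum}) is equal to $d\,(d-3)!\,q_d(x)$, and Lemma \ref{hessian} applies.
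\end{proof}

\section{Local maxima close to the center}\label{sec3}

Consider the odd function of class $C^1$
$$
k(y)=\frac{y(1-|y|)_+^3}{12}.
$$
On $]0,1[$, one has $k''(y)=-(1-y)(1-2y)/2$ and $k'''(y)=3/2-2y$. In particular, the only discontinuity of $k''$ is a jump of $-1$ at the origin. As a distribution, $k'''$ is thus the function $3/2-2|y|$ on $[-1,1]$ minus the Dirac mass at $0$, and (\ref{q}) becomes
\begin{equation}\label{third}
q_d=(k*B_{d-2})'''.
\end{equation}

Only the sign pattern of $k$ matters now. The next lemma adapts the classical count, by Rolle's theorem, of the zeros of the derivatives of a B-spline (see Haskell Curry and Isaac Schoenberg \cite{CS}).

\begin{lem}\label{rolle}
Let $f$ be an odd continuous function that is positive on $]0,1[$ and zero on $[1,+\infty[$. If $n\geq5$, there are numbers $0<\alpha<\beta<n/2$ such that $(f*B_{n-2})'''$ is negative on $[0,\alpha[$, positive on $]\alpha,\beta[$, and negative on $]\beta,n/2[$.
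\end{lem}
\begin{proof}
Let $G=f*B_{n-2}$. This function is odd and, by (\ref{delta}), it is of class $C^{n-2}$ with $G^{(n-2)}=\Delta^{n-2}f$. For $0\leq j\leq n-2$, the derivative $G^{(j)}$ vanishes outside of $I=\,]-n/2,n/2[$. Denote by $Z_j$ the number of its distinct zeros in $I$.

Call a continuous function \emph{$m$-alternating} if it vanishes outside of $]-m/2,m/2[$ and is non-zero, with alternating signs, on the $m$ open unit intervals into which that interval splits. If $h$ is $m$-alternating, then $\Delta h$ is $(m+1)$-alternating. Indeed, say that $h$ has sign $(-1)^i$ on its $i$th interval. On the $i$th of the $m+1$ new intervals, each of $h(x+1/2)$ and $-h(x-1/2)$ has sign $(-1)^i$ or is zero, and they are not both zero. Since $f$ is $2$-alternating, $G^{(n-2)}$ is $n$-alternating and $Z_{n-2}=n-1$.

On the other hand, $Z_0\geq1$ because $G$ is odd. Moreover, $Z_{j+1}\geq Z_j+1$ by Rolle's theorem, because $G^{(j)}$ vanishes at both ends of $I$. This forces
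$$
Z_j=j+1\quad\mbox{for }0\leq j\leq n-2.
$$
As $n\geq5$, it follows that $G''$ has three zeros in $I$ and $G'''$ has four. The zeros of $G''$ cut $I$ into four intervals, on each of which $G'''$ has integral $0$ and so changes sign. Hence $G'''$ changes sign at each of its four zeros. Since $G'''$ is even, these zeros are $\pm\alpha$ and $\pm\beta$ with $0<\alpha<\beta<n/2$.

Let $P(x)=(x^2-\alpha^2)(x^2-\beta^2)$. The product $PG'''$ does not change sign. Three integrations by parts, and the fact that $B_{n-2}$ is a probability density with mean $0$, give
$$
\int PG'''=-24\int xG(x)\,dx=-24\int yf(y)\,dy<0.
$$
Therefore $G'''$ has the sign of $-P$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
If $d\geq5$, then $q_d(0)<0$ by (\ref{third}) and Lemma \ref{rolle}. Besides,
$$
q_4(0)=2\int_0^1\left(\frac32-2y\right)(1-y)\,dy-1=-\frac16.
$$
As $q_d$ is continuous, the theorem follows from Lemma \ref{hessian}.
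\end{proof}

\section{Local maxima far from the center}\label{sec4}

The centroid of a section orthogonal to a diagonal lies on that diagonal. In other words, given that $U_1+\cdots+U_m=w$, the mean of $U_1$ is $w/m$ by symmetry. For $m\geq3$, this is the well-known identity
\begin{equation}\label{centroid}
\int_{-1/2}^{1/2}yB_{m-1}(w-y)\,dy=\frac{w}{m}B_m(w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{far}]
With $x=t\sqrt{d}$, the assumption reads $(d+1)/4<x<d/2$. Split the integral in (\ref{q}) at $0$. By (\ref{centroid}) with $m=d-1$ and $w=x-1/2$, the part over $[0,1]$ is
$$
\int_{-1/2}^{1/2}\left(\frac12-2y\right)B_{d-2}(w-y)\,dy=\frac{d+1-4x}{2(d-1)}B_{d-1}(w),
$$
which is negative because $4x>d+1$ and $0<w<(d-1)/2$. Since $B_{d-2}$ is non-negative and non-increasing on $[0,+\infty[$, the part over $[-1,0]$ is
$$
\int_0^1\left(\frac32-2y\right)B_{d-2}(x+y)\,dy\leq B_{d-2}(x)\int_0^{3/4}\left(\frac32-2y\right)dy=\frac{9}{16}B_{d-2}(x).
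$$
This is at most the term $B_{d-2}(x)$ subtracted in (\ref{q}). Hence $q_d(x)<0$, and Lemma \ref{hessian} completes the proof.
\end{proof}

\section{The lower order sub-diagonals}\label{sec5}

Lemma \ref{rolle} also governs the directions in which a zero coordinate becomes non-zero. The role of $k$ is then played by the odd function of class $C^1$
$$
\ell(y)=\frac{y|y|(1-|y|)_+^2}{24}.
$$

\begin{proof}[Proof of Theorem \ref{sub}]
Consider the curve
$$
a(s)=\bigl(\sqrt{1-s^2},1,\ldots,1,s,0,\ldots,0\bigr)/\sqrt{n},
$$
where $s$ is in position $n+1$. Appending zero coordinates to a vector does not change $V$. So by Theorem \ref{near} in dimension $n$, the sub-diagonal $a(0)$ is not a local minimum when $t$ is small. It remains to show that it is not a local maximum.

The function $V(a(s))$ is even in $s$. By (\ref{phi}), the second derivative at $s=0$ of $\varphi(u\sqrt{1-s^2})\varphi(us)\varphi(u)$ is
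$$
-u\varphi\varphi'-\frac{u^2\varphi^2}{12}=\varphi^2-\frac{\sin u}{u}-\frac{1-\cos u}{6}.
$$
This is the Fourier transform of
$$
\Bigl(\frac12-|y|\Bigr)\mathbf{1}_{[-1,1]}(y)+\frac{\delta_{-1}-2\delta_0+\delta_1}{12},
$$
where $\delta_j$ is the Dirac mass at $j$. That distribution is $-\ell'''$, because $\ell''(y)$ is equal to $1/12-y/2+y^2/2$ on $]0,1[$. As in the proof of Lemma \ref{hessian}, the second derivative of $V(a(s))$ at $s=0$ is then $\sqrt{n}\,r_n(t\sqrt{n})$, where
$$
r_n=-(\ell*B_{n-2})'''.
$$

If $n\geq5$, then $r_n$ is positive near $0$ by Lemma \ref{rolle}, as required. If $n=4$, then $r_4(x)=-\Delta^2\ell'(x)=x(1-x)(1-2x)/4$ on $[0,1]$, which settles the case when $0<t<1/4$. Finally, let $n=4$ and $t=0$. Since $B_4(x)=2/3-x^2+|x|^3/2$ on $[-1,1]$, the central section orthogonal to $(1,1,1,1,s,0,\ldots,0)$ has volume
$$
\frac{\sqrt{4+s^2}}{s}\int_{-s/2}^{s/2}B_4(x)\,dx=\frac43+\frac{s^3}{32}+O(s^4)
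$$
for small positive $s$. This exceeds $V(a(0))=4/3$.
\end{proof}

\section{The whole range of distances}\label{sec6}

The zeros found in Lemma \ref{rolle} can be bounded by integrating against another polynomial with the same sign changes. This is a standard device in moment comparison (see for instance \cite{ENT}).

\begin{proof}[Proof of Theorem \ref{all}]
Let $d\geq5$ and use the notation from the proof of Lemma \ref{rolle}, with $f=k$ and $n=d$. By (\ref{third}) and Lemma \ref{hessian}, the thresholds are $\tau_d^-=\alpha/\sqrt{d}$ and $\tau_d^+=\beta/\sqrt{d}$. Write $\mu_j=\int y^jf(y)\,dy$. As $B_{n-2}$ is even and has variance $(n-2)/12$, three integrations by parts give
$$
0>\int x^2P(x)G'''(x)\,dx=24(\alpha^2+\beta^2)\mu_1-120\left(\mu_3+\frac{n-2}{4}\mu_1\right).
$$
Since $\mu_3/\mu_1=3/14<1/2$, it follows that $\beta^2<5n/4$, that is, $\tau_d^+<\sqrt{5}/2$.

If $d=4$, then $q_4=\Delta^2k'$. Thus $12q_4(x)$ is equal to $12x^3-21x^2+12x-2$ on $[0,1]$ and to $(2-x)^2(5-4x)$ on $[1,2]$. The first cubic has derivative $6(2x-1)(3x-2)$, so it increases from $-2$ to $1/4$ on $[0,1/2]$ and is at least $2/9$ on $[1/2,1]$. By Lemma \ref{hessian}, the theorem holds with $0<\tau_4^-<1/4$ and $\tau_4^+=5/8$.
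\end{proof}

\begin{rem}
When $f=\ell$, the ratio $\mu_3/\mu_1$ is $5/14$, which is also less than $1/2$. Hence $q_n(t\sqrt{n})<0<r_n(t\sqrt{n})$ if $\sqrt{5}/2\leq t<\sqrt{n}/2$, and the sub-diagonals of order $n<d$ are not local extrema for these values of $t$. When $n\geq18$, this covers the range of \cite[Theorem 1.3]{Pournin}, a separate statement about sub-diagonals far from the center. Its remaining cases are not treated here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AG1}
Gergely Ambrus and Barnab\'as G\'argy\'an, \textsl{Non-diagonal critical central sections of the cube}, Advances in Mathematics \textbf{441} (2024), 109524; arXiv:2307.03792.

\bibitem{AG2}
Gergely Ambrus and Barnab\'as G\'argy\'an, \textsl{Estimates on the decay of the Laplace--P\'olya integral}, arXiv:2412.12835.

\bibitem{Ball}
Keith Ball, \textsl{Cube slicing in $\mathbb{R}^n$}, Proceedings of the American Mathematical Society \textbf{97} (1986), 465--473.

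\bibitem{CS}
Haskell B. Curry and Isaac J. Schoenberg, \textsl{On P\'olya frequency functions IV: the fundamental spline functions and their limits}, Journal d'Analyse Math\'ematique \textbf{17} (1966), 71--107.

\bibitem{ENT}
Alexandros Eskenazis, Piotr Nayar, and Tomasz Tkocz, \textsl{Sharp comparison of moments and the log-concave moment problem}, Advances in Mathematics \textbf{334} (2018), 389--416.

\bibitem{Konig}
Hermann K\"onig, \textsl{Non-central sections of the simplex, the cross-polytope and the cube}, Advances in Mathematics \textbf{376} (2021), 107458.

\bibitem{KK}
Hermann K\"onig and Alexander Koldobsky, \textsl{Volumes of low-dimensional slabs and sections in the cube}, Advances in Applied Mathematics \textbf{47} (2011), 894--907.

\bibitem{MSZZ}
James Moody, Corey Stone, David Zach, and Artem Zvavitch, \textsl{A remark on extremal non-central sections of the unit cube}, Asymptotic geometric analysis, Fields Institute Communications, vol.~68, Springer, 2013, pp.~211--228.

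\bibitem{Polya}
Georg P\'olya, \textsl{Berechnung eines bestimmten Integrals}, Mathematische Annalen \textbf{74} (1913), 204--212.

\bibitem{Pournin}
Lionel Pournin, \textsl{Local extrema for hypercube sections}, arXiv:2203.15054.

\bibitem{Deep}
Lionel Pournin, \textsl{Deep sections of the hypercube}, arXiv:2407.04637.

\end{thebibliography}
\end{document}
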